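\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\ms}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\mbf}{\mathbf}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varpi}
\newcommand{\Zx}{\Zp\langle x\rangle}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thmx}{Theorem}
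\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{A short construction of extended eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F75}
\keywords{Eigenvarieties, overconvergent cohomology, Mahler expansions}

\begin{document}

\begin{abstract}
Johansson and Newton showed that Hansen's eigenvarieties, for a reductive group over a number field which is split at the places above $p$, extend across the characteristic $p$ boundary of weight space.

We give a short proof of their theorem. It rests on one divisibility of Mahler coefficients, valid over the Iwasawa algebra for every $p$, and on the reduction of $1-TU$ to a finite square matrix. The eigenvariety is then read off from the cone of $1-TU$. The construction needs no uniform pro-$p$ groups, no Riesz theory in families and no covering theorem for Fredholm hypersurfaces.
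\end{abstract}

\maketitle

\section{Introduction}

\subsection{The boundary of weight space}
An eigenvariety parametrizes finite slope systems of Hecke eigenvalues of varying $p$-adic weight. The first example was the eigencurve of Coleman and Mazur \cite{cm}. Buzzard and Kilford \cite{bk} found that the $2$-adic eigencurve of tame level $1$ has a very regular shape near the boundary of weight space, and Coleman proposed to explain such behaviour by adding weights of characteristic $p$. This was carried out for the eigencurve by Andreatta, Iovita and Pilloni \cite{aip}, and related ideas underlie the work of Liu, Wan and Xiao \cite{lwx} on definite quaternion algebras.

For general groups, eigenvarieties were built from the overconvergent cohomology of Ash and Stevens \cite{as} by Hansen \cite{han}. The main theorem of Johansson and Newton \cite{jn} is that these also extend over the boundary. Independently, Gulotta \cite{gul} extended Urban's eigenvarieties. The purpose of this paper is to give a simpler proof of the theorem of Johansson and Newton.

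\subsection{Extended eigenvarieties}
Let $F$ be a number field, $p$ any prime, $\mbf{H}$ a connected reductive $F$-group which is split at every place above $p$, and $\mbf{G}=\Res^F_\Q\mbf{H}$. Fix a neat level $K=K^pI$, with $I$ the Iwahori subgroup, and a commutative Hecke algebra $\T$ over $\Zp$ containing a controlling operator $U$. Let $T_0$ be the group of $\Zp$-points of a maximal torus and $Z(K)$ the group of rational central elements in $K$. Put
\[
\Lambda=\Zp[[T_0/\ol{Z(K)}]],\qquad \W=\Spa(\Lambda,\Lambda)^{an}.
\]
The usual weight space $\W^{rig}$ is the locus $p\neq0$ in $\W$. To every complete Tate $\Lambda$-algebra $A$ we will attach a module of distributions $\D_A$, which is the Ash--Stevens module when $A$ is an affinoid $\Qp$-algebra. Precise definitions are in \S\ref{setup}, \S\ref{modules} and \S\ref{eigen}. We write $T$ for the coordinate on $\A^1_\W$.

\begin{thmx}\label{main}
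There is an adic space $\ms{X}$, with a finite morphism $\ms{X}\to\A^1_\W$ and a homomorphism $\T\to\oo(\ms{X})$ sending $U$ to $T^{-1}$, which has the following properties.
\begin{enumerate}
\item $\ms{X}$ is finite over the hypersurface cut out by a series $F_\W\in1+T\Lambda[[T]]$ which is entire over $\W$. At each weight, $F_\W$ is the Fredholm determinant of a lift of $U$ to Banach modules of cochains.
\item Let $\cU\subseteq\W$ be an affinoid, with ring $R$, over which the cochains have a slope $\le h$ decomposition. Then the part of $\ms{X}$ of slope $\le h$ over $\cU$ is the affinoid whose ring is the image of $\T\otimes R$ in $\End_R(H^*(K,\D_R)_{\le h})$.
\item The locus $p\ne0$ in $\ms{X}$ is Hansen's eigenvariety for $(\mbf{G},K^p,\T)$.
\item Let $L$ be a complete, non-trivially valued non-archimedean field, of any characteristic, and let $\kappa\in\W(L,\oo_L)$. The $(L,\oo_L)$-points of $\ms{X}$ above $\kappa$ are in bijection with the systems of eigenvalues $\psi:\T\to L$ which occur in $H^*(K,\D_L)$ and satisfy $\psi(U)\neq0$.
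\end{enumerate}
\end{thmx}

This is the main theorem of \cite{jn}, in the precise form which it takes in \S4 of that paper. Their second result, on Galois determinants for $\mathrm{GL}_n$, is not treated here.

\subsection{Outline of the construction}
There are two things to do. The first is to find distribution modules over rings in which $p$ is not invertible, such that $I$ acts boundedly and $U$ acts compactly. In \cite{jn} one proves that certain congruence subgroups are uniform, extends the Schneider--Teitelbaum norms to suitably renormed Tate rings, and shows that a subspace norm equals a quotient norm. We use instead the following remark. If $\phi$ is a tuple of restricted power series over $\Zp$, then the $\beta$-th Mahler coefficient of $\binom{\phi(x)}{\alpha}$ lies in
\[
\Zp\cap\frac{\beta!}{\alpha!}\,\Zp .
\]
So we measure the function $\binom{x}{\alpha}$ by $v_p(\alpha!)$ rather than by its degree. The universal character is itself a sum of binomial functions, so the same remark covers it. The result is a single estimate for matrices over $\Lambda$ (Proposition \ref{estimate}), proved before any Tate ring or norm has been chosen.

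The second is to pass from a compact operator to a space. Both \cite{jn} and \cite{gul} use the Coleman--Buzzard theory \cite{bu}, as extended to Tate rings in \cite[Annexe B]{aip}; see also \cite{lud}. One covers the Fredholm hypersurface by pieces which are finite over weight space, factors the Fredholm series on each piece, applies Riesz theory and glues. We work on all of $\A^1_\W$ and take the cone of $1-TU$. Over any affinoid, $TU$ is the sum of an operator of finite rank and one of norm less than $1$. Hence the cone is a perfect complex which commutes with base change (Proposition \ref{finite}). Its cohomology is a coherent sheaf of $\T$-modules, and this defines $\ms{X}$.

The construction takes as given only Mahler's theorem, the big cell of a split group, Borel--Serre complexes and the basics of coherent sheaves on adic spaces. For (2)--(4) we also quote a theorem of Artin--Tate on Noetherian domains, Amice's theorem, Hansen's description of his eigenvariety, and Serre's Riesz theory over a field. No result of \cite{jn}, \cite{gul} or \cite{aip} enters the proof.

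\begin{remark}
Both steps have antecedents. Defining analyticity over Tate rings by Mahler coefficients is the idea of \cite{lwx,jn,gul}; it has been developed further by Porat \cite{por} and Hauck \cite{hau}. For $\mathrm{GL}_2(\Qp)$, the prototype of our estimate is \cite[Proposition 3.14]{lwx}. The closest general argument is in \cite[\S3]{gul}, where bounds on Mahler matrices are transferred from $\Qp$ to a Tate ring by means of Amice's theorem, with a small loss of radius. The factorials come from Amice's basis, which also underlies the binomial rings of \cite{por}.

The closest antecedent of the second step is the work of Tarrach \cite{tar}, which follows Kohlhaase--Schraen \cite{ks} and is in the spirit of Emerton \cite{eme}. In characteristic $0$, he builds eigenvarieties directly over a space of characters from derived eigenquotients of overconvergent homology. Reducing to a finite matrix by inverting a small perturbation of the identity is a classical device from the theory of integral equations, due to E.~Schmidt.
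\end{remark}

\subsection{An outline of the paper}
Section \ref{prelim} is linear algebra with infinite matrices over $\Lambda$. Section \ref{dist} proves the estimate and defines the distribution modules. In Section \ref{coh} we construct $\ms{X}$ and verify its properties in order.

\section{Preliminaries}\label{prelim}

\subsection{Tate rings}\label{tate}
Tate rings are assumed complete, and homomorphisms between topological rings are assumed continuous. Given a Tate ring $A$, we choose a ring of definition $A_0$ containing a topologically nilpotent unit $\vp$ of $A$, and put $|a|=\inf\{2^{-n}\mid n\in\Z,\ a\in\vp^nA_0\}$. This is a submultiplicative ultrametric norm. If $\varphi:A\to B$ is a homomorphism of Tate rings, then $\varphi(A_0)$ is bounded. Writing $a=\vp^{-n}a_0$ with $a_0\in A_0$ and $n\ge0$ minimal, we find constants $C,c\ge1$ such that
\begin{equation}\label{holder}
|\varphi(a)|\le C\max(1,|a|)^c\qquad(a\in A).
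\end{equation}

By an \emph{affinoid} we mean a space $V=\Spa(A,A^+)$, with $A$ Tate, for which $A_0$ can be chosen Noetherian and with $A_0/\vp$ a finitely generated ring. Such open sets form a basis for the topology of $\W$ and of $\A^1_\W$. They include the affinoids of rigid geometry over $\Qp$, and their rational subsets are again affinoids. We recall from \cite[\S2]{hu2} that ideals of $A$ are closed, that $A\to\oo(V')$ is flat for rational $V'\subseteq V$, and that $V'\mapsto M\otimes_A\oo(V')$ is a sheaf for every finite $A$-module $M$. A coherent sheaf of algebras has a relative adic spectrum, which is finite over the base \cite[\S1.4]{hu3}.

\subsection{Matrices over the Iwasawa algebra}\label{matrices}
Let $\mf{a}$ be an ideal defining the topology of the compact ring $\Lambda$, and put $\ord(\lambda)=\sup\{n\ge0\mid\lambda\in\mf{a}^n\}$. Let $J$ be a set with a function $w:J\to\Z_{\ge0}$ such that every $J_n=\{j\mid w(j)<n\}$ is finite.

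\begin{definition}
Let $0<\theta\le1$. A matrix $m\in\Lambda^{J\times J}$ has \emph{type $\theta$} if
\[
\ord(m_{ij})\ge w(j)-\theta w(i)\qquad\text{for all }i,j\in J.
\]
\end{definition}

The rows of such a matrix tend to $0$, so products make sense. If $m,m'$ have types $\theta,\theta'$, then $mm'$ has type $\theta\theta'$, because
\begin{equation}\label{types}
\ord(m_{ij}m'_{jk})\ge\theta'\ord(m_{ij})+\ord(m'_{jk})\ge w(k)-\theta\theta'w(i).
\end{equation}

For a Tate $\Lambda$-algebra $A$ and $0<\rho<1$, put
\[
D_A^\rho=\{\mu\in A^J\mid|\mu_j|\rho^{w(j)}\to0\},\qquad
\|\mu\|_\rho=\sup_j|\mu_j|\rho^{w(j)},\qquad
\D_A=\bigcap_{\rho<1}D_A^\rho .
\]
The $D^\rho_A$ are Banach modules which shrink as $\rho$ increases. By \eqref{holder}, $\D_A$ is independent of the norm on $A$ and is functorial in $A$.

\begin{lemma}\label{bounded}
There are $C>0$ and $\rho_A<1$ such that, for all $\rho\in[\rho_A,1)$, every matrix of type $\theta$ defines a map $D_A^\rho\to D_A^{\rho^\theta}$ of norm at most $C$. In particular it acts on $\D_A$, compatibly with products of matrices and functorially in $A$.
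\end{lemma}

\begin{proof}
The image of $\Lambda$ in $A$ is bounded, and some power $\mf{a}^e$ maps into $\vp A_0$. Hence $|\lambda|\le C\rho_A^{\ord(\lambda)}$ for all $\lambda\in\Lambda$, with $\rho_A=2^{-1/e}$ and a suitable $C$. The same bound holds with $\rho$ in place of $\rho_A$, so
\[
|m_{ij}\mu_j|\,\rho^{\theta w(i)}\le C|\mu_j|\,\rho^{w(j)}.
\]
Thus $(m\mu)_i=\sum_jm_{ij}\mu_j$ converges, and $\|m\mu\|_{\rho^\theta}\le C\|\mu\|_\rho$. For finitely supported $\mu$ it is clear that $m\mu\in D_A^{\rho^\theta}$ and that $(mm')\mu=m(m'\mu)$, and such $\mu$ are dense.
\end{proof}

\subsection{Fredholm determinants and reduction to a finite matrix}\label{fredholm}
Let $u$ be a matrix of type $\theta<1$, let $A$ be a Tate $\Lambda$-algebra, and fix $\rho\in[\rho_A,1)$. Let $u_{<n}$ be obtained from $u$ by setting the rows outside $J_n$ equal to $0$, and put $u_{\ge n}=u-u_{<n}$. Both have type $\theta$. By Lemma \ref{bounded},
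\begin{equation}\label{tail}
\|u_{\ge n}\,\mu\|_\rho\le C\rho^{(1-\theta)n}\|\mu\|_\rho ,
\end{equation}
so $u$ is compact on $D^\rho_A$. Define
\[
F_u(T)=\sum_{J'\subseteq J\text{ finite}}(-T)^{|J'|}\det(u_{ij})_{i,j\in J'}.
\]
The minor indexed by $J'$ has order at least $(1-\theta)\sum_{j\in J'}w(j)$. Therefore $F_u=\sum c_kT^k$ is a well-defined element of $1+T\Lambda[[T]]$, and $\ord(c_k)/k\to\infty$. In particular $F_u(z)$ converges for every $z\in A$. Rescaling the coordinates by powers of $\vp$ identifies $D^\rho_A$ with the module of null sequences and does not change principal minors. So $F_u$ is the usual Fredholm determinant of $u$ on $D_A^\rho$.

Now fix $z\in A$.

\begin{lemma}\label{regular}
If $\mu\in D^\rho_A$ and $(1-zu)\mu\in\D_A$, then $\mu\in\D_A$.
\end{lemma}

\begin{proof}
We have $\mu=(1-zu)\mu+zu\mu\in D_A^{\rho^\theta}$. Repeat, and note that $\rho^{\theta^k}\to1$.
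\end{proof}

\begin{proposition}\label{finite}
The complex $E_u(A)=[\D_A\xrightarrow{1-zu}\D_A]$ is a perfect complex of $A$-modules, and $F_u(z)$ kills its cohomology. For every homomorphism $A\to B$ of Tate rings, the natural map $E_u(A)\Lotimes_AB\to E_u(B)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
By \eqref{tail} we may choose $n$ so that $zu_{\ge n}$ has norm $<1$ on $D^\rho_A$. Then $1-zu_{\ge n}$ is bijective on $D^\rho_A$, and hence on $\D_A$ by Lemma \ref{regular} applied to $u_{\ge n}$. We have
\begin{equation}\label{factor}
1-zu=(1-\sigma)(1-zu_{\ge n}),\qquad\text{where }\sigma=zu_{<n}(1-zu_{\ge n})^{-1}.
\end{equation}
So $E_u(A)$ is isomorphic to $[\D_A\xrightarrow{1-\sigma}\D_A]$. The image of $\sigma$ lies in $A^{J_n}$, so $1-\sigma$ preserves $A^{J_n}$ and is the identity on $\D_A/A^{J_n}$. Hence $E_u(A)$ is quasi-isomorphic to the complex of finite free modules
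\begin{equation}\label{square}
[A^{J_n}\xrightarrow{1-\sigma}A^{J_n}].
\end{equation}

Given $A\to B$, take $n$ large enough for both rings. The map $\D_A\to\D_B$ commutes with $u_{<n}$ and $u_{\ge n}$, hence with every map used above. So the complex \eqref{square} for $B$ is the base change of the one for $A$, compatibly with the quasi-isomorphisms. This proves the last assertion.

Finally, $\det(1-\sigma\mid A^{J_n})$ kills the cohomology of \eqref{square}, and
\[
F_u(z)=\det(1-\sigma\mid A^{J_n})\,F_{u_{\ge n}}(z).
\]
Indeed, if $u$ has finitely many non-zero rows, this follows from \eqref{factor} by taking ordinary determinants. In general apply this case to $u_{<n'}$ and let $n'\to\infty$, using \eqref{tail} and the bound on minors.
\end{proof}

\section{Distribution modules}\label{dist}

\subsection{The induced representation}\label{setup}
For each $v\mid p$ choose a split model of $\mbf{H}$ over $\oo_{F_v}$, a split maximal torus, and a Borel subgroup containing it. Restricting scalars and taking the product over $v$ gives a model of $\mbf{G}$ over $\Zp$, a subgroup $\mbf{B}=\mbf{T}\mbf{N}$, and the opposite unipotent group $\ol{\mbf{N}}$. Let $I\subseteq\mbf{G}(\Zp)$ be the preimage of $\mbf{B}(\mathbb{F}_p)$, put $T_0=\mbf{T}(\Zp)$, and let $\ol{N}_k\subseteq\ol{\mbf{N}}(\Zp)$ be the kernel of reduction modulo $p^k$. The product map $\ol{\mbf{N}}\times\mbf{T}\times\mbf{N}\to\mbf{G}$ is an open immersion over $\Zp$, whose image is the big cell, and $I=\ol{N}_1T_0\mbf{N}(\Zp)$.

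Choose a splitting $\mbf{T}(\Qp)=T_0\times\Sigma$, for example by choosing uniformizers as in \cite{han}. Put $\Sigma^+=\{s\in\Sigma\mid s\ol{N}_1s^{-1}\subseteq\ol{N}_1\}$, and let $\Delta$ be the monoid generated by $I$ and $\Sigma^+$. Fix $t\in\Sigma^+$ with $t\ol{N}_1t^{-1}\subseteq\ol{N}_2$.

We need coordinates. The root subgroups and $\Zp$-bases of the $\oo_{F_v}$ give an isomorphism of schemes $\ol{\mbf{N}}\cong\A^d_{\Zp}$. Under it $\ol{N}_k=p^k\Zp^d$, and $\Sigma$ acts linearly by conjugation. Write
\[
\ol{N}_1=\coprod_{a\in S}(a+p^2\Zp^d)
\]
with $S$ finite. (Working modulo $p^2$ lets us treat $p=2$ along with the other primes.) Next, $\mbf{T}=\Res^{\oo}_{\Zp}\mathbb{G}_m$, where $\oo$ is a product of copies of the $\oo_{F_v}$. Choose a $\Zp$-basis $\epsilon_1,\dots,\epsilon_r$ of $\oo$, and put
\[
X_k=[\exp(p^2\epsilon_k)]-1\in\Lambda,\qquad\mf{a}=(p,X_1,\dots,X_r).
\]
Since $1+p^2\oo$ has finite index in $T_0$, the ideal $\mf{a}$ defines the topology of $\Lambda$.

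Extend the tautological character $T_0\to\Lambda^\times$ to a character $\chi$ of $\mbf{B}(\Qp)$, trivial on $\Sigma\mbf{N}(\Qp)$. The set $I\mbf{B}(\Qp)=\ol{N}_1\mbf{B}(\Qp)$ is stable under left multiplication by $\Delta$. Let $\mathcal{C}$ be the module of continuous $\Lambda$-valued functions on it such that $f(yb)=\chi(b)f(y)$ for $b\in\mbf{B}(\Qp)$. It has a right action $(f|\delta)(y)=f(\delta y)$ of $\Delta$, and restriction identifies it with the continuous functions on $\ol{N}_1$.

Let $J=S\times\Z_{\ge0}^d$. For $j=(a,\alpha)$, let $e_j\in\mathcal{C}$ be given by $e_j(a+p^2x)=\binom{x}{\alpha}=\prod_k\binom{x_k}{\alpha_k}$, and by $0$ on the other discs. By Mahler's theorem \cite[II.1.2.4]{laz}, every element of $\mathcal{C}$ is uniquely a sum $\sum c_je_j$ with $c_j\to0$ in $\Lambda$. We may therefore define matrices $m(\delta)$ by
\[
e_i|\delta=\sum_jm_{ij}(\delta)\,e_j,
\]
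and they satisfy $m(\delta\delta')=m(\delta)m(\delta')$. For any multi-index $\alpha$ put
\[
w(\alpha)=v_p(\alpha!)=\sum_kv_p(\alpha_k!),\qquad\text{so that }(p-1)w(\alpha)\le|\alpha|=\sum_k\alpha_k.
\]
We use Section \ref{prelim} with this $\mf{a}$ and $J$, and with $w(a,\alpha)=w(\alpha)$.

\subsection{The estimate}
Let $\Zx$ be the $p$-adic completion of $\Zp[x_1,\dots,x_d]$.

\begin{lemma}\label{mahler}
Let $\phi\in\Zx^n$ and $\alpha\in\Z_{\ge0}^n$, and write $\binom{\phi(x)}{\alpha}=\sum_\beta c_\beta\binom{x}{\beta}$. Then $c_\beta\in\Zp$ and $v_p(c_\beta)\ge w(\beta)-w(\alpha)$. If $\phi(x)=\phi'(px)$ with $\phi'\in\Zx^n$, then $v_p(c_\beta)\ge w(\beta)-w(\alpha)/p$.
\end{lemma}

\begin{proof}
The function $\binom{\phi}{\alpha}$ takes values in $\Zp$, so $c_\beta\in\Zp$. A monomial $x^\nu$ is a $\Z$-linear combination of the polynomials $\beta!\binom{x}{\beta}$ with $\beta\le\nu$. So for $f\in\Zx$, the $\beta$-th Mahler coefficient of $f(x)$ is divisible by $\beta!$, and that of $f(px)$ by $p^{|\beta|}\beta!$. Taking $f=\alpha!\binom{\phi}{\alpha}$ gives the first inequality. Taking $f=\alpha!\binom{\phi'}{\alpha}$ gives
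\[
p\,v_p(c_\beta)\ge v_p(c_\beta)\ge|\beta|+w(\beta)-w(\alpha)\ge pw(\beta)-w(\alpha),
\]
which is the second.
\end{proof}

\begin{lemma}\label{formula}
Let $\delta\in I\cup\Sigma^+$ and $a\in S$. There are $a'\in S$, $\tau\in T_0$, $\phi\in\Zx^d$ and $\ell\in\Zx^r$ such that
\[
(f|\delta)(a+p^2x)=[\tau]\prod_{k=1}^r(1+X_k)^{\ell_k(x)}\cdot f\bigl(a'+p^2\phi(x)\bigr)
\]
for all $f\in\mathcal{C}$ and $x\in\Zp^d$. For $\delta=t$ we may take $\tau=1$, $\ell=0$ and $\phi(x)=\phi'(px)$ with $\phi'\in\Zx^d$.
\end{lemma}

\begin{proof}
If $\delta\in\Sigma^+$, then $(f|\delta)(y)=f(My)$ on $\ol{N}_1$, where $M\in M_d(\Zp)$ is the matrix of conjugation by $\delta$. Write $Ma=a'+p^2b$ and take $\phi(x)=b+Mx$. For $\delta=t$ the matrix $M$ is divisible by $p$.

Let $\delta\in I$, and regard $a+p^2x$ as a point $\bar n(x)\in\ol{\mbf{N}}(\Zx)$. Modulo $p^2$, the point $\delta\bar n(x)$ equals $\delta\bar n(0)\in I$, which lies in the big cell. The big cell is open and $p$ lies in every maximal ideal of $\Zx$, so $\delta\bar n(x)$ also lies in the big cell. Thus
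\[
\delta\bar n(x)=\bar n'(x)\,\tau(x)\,n(x)
\]
with factors in $\ol{\mbf{N}}(\Zx)$, $\mbf{T}(\Zx)$ and $\mbf{N}(\Zx)$. By uniqueness of this decomposition, each factor is congruent modulo $p^2$ to its value at $x=0$. Hence $\bar n'(x)=a'+p^2\phi(x)$ with $a'\in S$ and $\phi\in\Zx^d$, and $\tau(x)=\tau(0)(1+p^2y)$ with $y\in\oo\otimes\Zx$. The series $p^{-2}\log(1+p^2y)$ converges in $\oo\otimes\Zx$; write it as $\sum_k\ell_k\epsilon_k$. Then $\chi(\tau(x))=[\tau(0)]\prod_k(1+X_k)^{\ell_k(x)}$, as required.
\end{proof}

\begin{proposition}\label{estimate}
The matrix $m(\delta)$ has type $1$ for all $\delta\in\Delta$, and type $1/p$ for all $\delta\in ItI$.
\end{proposition}

\begin{proof}
By \eqref{types} it suffices to prove the first claim for $\delta\in I\cup\Sigma^+$ and the second for $\delta=t$. Let $j=(a,\beta)$ and apply Lemma \ref{formula}. The entry $m_{ij}(\delta)$ vanishes unless $i=(a',\alpha)$ for some $\alpha$. In that case it is the $\beta$-th Mahler coefficient of
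\[
[\tau]\sum_{\nu\in\Z_{\ge0}^r}X^\nu\binom{\ell(x)}{\nu}\binom{\phi(x)}{\alpha}.
\]
By Lemma \ref{mahler} for the tuple $(\ell,\phi)$, the contribution of $\nu$ has order at least
\[
|\nu|+w(\beta)-w(\nu)-w(\alpha)\ge w(\beta)-w(\alpha).
\]
For $\delta=t$ only $\nu=0$ contributes, and the second part of Lemma \ref{mahler} applies.
\end{proof}

\subsection{Ash--Stevens modules over Tate rings}\label{modules}
Let $A$ be a Tate $\Lambda$-algebra. By Proposition \ref{estimate} and Lemma \ref{bounded}, the rule $\delta\mu=m(\delta)\mu$ makes $\D_A$ a left $A[\Delta]$-module, functorially in $A$. It also defines an action on each $D^\rho_A$ with $\rho\ge\rho_A$. The group $Z(K)$ acts trivially, since it does so on $\mathcal{C}$. We think of $\mu_j$ as the value of a distribution $\mu$ on $e_j$.

\begin{proposition}\label{amice}
Let $R$ be the ring of an affinoid $\cU\subseteq\W^{rig}$. Then $\D_R$ is the $\Delta$-module of locally analytic distributions of weight $\cU$ used in \cite{as,han}.
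\end{proposition}

\begin{proof}
That module is the continuous $R$-dual of the locally analytic functions $\ol{N}_1\to R$, on which $\Delta$ acts as in \S\ref{setup}. By Amice's theorem \cite[Th\'eor\`eme I.4.7]{col}, the functions which are analytic on all cosets of $p^{s+2}\Zp^d$ have the orthonormal basis $\lfloor\alpha/p^s\rfloor!\,e_{(a,\alpha)}$. So a distribution is the same as a family $(\mu_j)\in R^J$ such that $\lfloor\alpha/p^s\rfloor!\,\mu_{(a,\alpha)}$ is bounded for each $s$. Since $v_p(\lfloor\alpha/p^s\rfloor!)\sim w(\alpha)/p^s$ as $|\alpha|\to\infty$, this says that $\mu\in\D_R$. The same theorem shows that $e_i|\delta=\sum_jm_{ij}(\delta)e_j$ converges as a series of locally analytic functions, so the two actions agree.
\end{proof}

\section{Overconvergent cohomology and eigenvarieties}\label{coh}

\subsection{Eigenvarieties}\label{eigen}
Put $U=[KtK]$. Our Hecke algebra $\T$ may be any commutative $\Zp$-subalgebra, containing $U$, of the Hecke algebra of the pair $(\mbf{G}(\A_f^p)\times\Delta,K)$ over $\Zp$. This allows the choices made in \cite{han} and in \cite{jn}. Note that $\T$ is flat over $\Zp$. We write $\T_A=\T\otimes_{\Zp}A$.

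For a $\Zp[\Delta]$-module $M$ on which $Z(K)$ acts trivially, let $H^*(K,M)$ be the cohomology of the associated local system on the locally symmetric space of level $K$. We use two standard complexes, for which see \cite[\S2.1]{han}.
\begin{itemize}
\item The complex $C^\bullet_{ad}(M)$ of equivariant singular cochains computes $H^*(K,M)$. It is a complex of $\T$-modules, functorial in $M$.
\item A finite triangulation of the Borel--Serre compactification gives a bounded complex $C^\bullet(M)$ with $C^q(M)=M^{n_q}$. It is homotopy equivalent to $C^\bullet_{ad}(M)$, by maps and homotopies which are natural in $M$. Transporting $U$ gives an endomorphism $\wt{U}$ of $C^\bullet(M)$. In each degree, $\wt U$ is a matrix, independent of $M$, whose entries are finite $\Zp$-linear combinations of elements of $ItI$.\footnote{As in \cite{jn}, it is enough for $K$ to have a neat open normal subgroup of index prime to $p$. Then $C^q(M)$ is a natural direct summand of $M^{n_q}$, and one extends $\wt U$ by zero.}
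\end{itemize}

Thus $C^q(\D_A)$ is the module of \S\ref{matrices} for the index set $J\times\{1,\dots,n_q\}$. By Proposition \ref{estimate}, $\wt U$ acts on it by a matrix $u_q$ of type $1/p$, which does not depend on $A$. Put
\[
F_\W=\prod_qF_{u_q}\in1+T\Lambda[[T]].
\]
By \S\ref{fredholm} this series is entire over $\W$, and its image in $A[[T]]$ is the Fredholm determinant of $\wt U$ on $\bigoplus_qC^q(D_A^\rho)$ for every $A$ and every $\rho\ge\rho_A$.

\begin{definition}
Let $A$ be a Tate $\Lambda$-algebra with a chosen element $z$. We define a complex of $\T_A$-modules by
\[
\cP(A)=\Cone\bigl(1-zU:C^\bullet_{ad}(\D_A)\to C^\bullet_{ad}(\D_A)\bigr).
\]
When $A$ is the ring of an affinoid in $\A^1_\W$, we always take $z=T$.
\end{definition}

The complex $\cP(A)$ is functorial in $(A,z)$, and there is an exact sequence of $\T_A$-modules
\begin{equation}\label{les}
\cdots\to H^q(K,\D_A)\xrightarrow{1-zU}H^q(K,\D_A)\to H^q(\cP(A))\to H^{q+1}(K,\D_A)\to\cdots.
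\end{equation}

\begin{proposition}\label{perfect}
The complex $\cP(A)$ is perfect over $A$, and $F_\W(z)$ and $1-zU$ kill its cohomology. For every homomorphism $A\to B$ of Tate rings, $\cP(A)\Lotimes_AB\to\cP(B)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
An endomorphism of a complex acts null-homotopically on its own cone, which deals with $1-zU$. As a complex of $A$-modules, $\cP(A)$ is quasi-isomorphic to the cone of $1-z\wt U$ on $C^\bullet(\D_A)$, naturally in $(A,z)$. Filter this cone by the degree in $C^\bullet$. The finitely many graded pieces are shifts of the complexes $E_{u_q}(A)$, so the other assertions follow from Proposition \ref{finite}.
\end{proof}

We can now construct the eigenvariety. For an affinoid $V\subseteq\A^1_\W$ put
\[
\ms{H}^*(V)=H^*\bigl(\cP(\oo(V))\bigr).
\]
By Proposition \ref{perfect} this is a finite $\oo(V)$-module. By the same proposition and flatness, $\ms{H}^*(V')=\ms{H}^*(V)\otimes_{\oo(V)}\oo(V')$ for rational $V'\subseteq V$. So these modules are the sections of a coherent sheaf $\ms{H}^*$ on $\A^1_\W$, on which $\T$ acts. Let $\ms{T}(V)$ be the image of $\T_{\oo(V)}$ in $\End_{\oo(V)}(\ms{H}^*(V))$. It is a finite $\oo(V)$-algebra, and by flatness its formation commutes with rational localization. Hence $\ms{T}$ is a coherent sheaf of algebras.

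\begin{definition}
The \emph{extended eigenvariety} $\ms{X}$ is the relative adic spectrum of $\ms{T}$ over $\A^1_\W$.
\end{definition}

By Proposition \ref{perfect} we have $TU=1$ and $F_\W=0$ in $\ms{T}$. This proves the first sentence and part (1) of Theorem \ref{main}. Note that the triangulation affects $F_\W$, but not $\ms{H}^*$ or $\ms{X}$.

\subsection{Slope decompositions and Hansen's eigenvariety}
Let $\cU\subseteq\W$ be an affinoid with ring $R$, and fix a topologically nilpotent unit $\vp\in R$. We choose a ring of definition $R_0$ as in \S\ref{tate}; replacing it by the finite extension $R_0[\vp]$, we may assume that it contains $\vp$. Let $h=k/l$ with integers $k\ge0$ and $l\ge1$, and put $Y=\vp^kT^l$. The disc $\B_{\cU,h}=\{|Y|\le1\}\subseteq\A^1_{\cU}$ is an affinoid with ring
\[
A=R\langle Y\rangle\otimes_{R[Y]}R[T],
\]
which is flat over $R$. Its preimage in $\ms{X}$ is the \emph{part of slope $\le h$} over $\cU$.

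We say that $P\in R[T]$ has \emph{slope $\le h$} if its leading coefficient is a unit and $Y$ is power-bounded in $R[T]/P$. In that case $A/P=R[T]/P$, as both rings have the same universal property. For $\cU\subseteq\W^{rig}$ and $\vp=p$, the maximum principle shows that this is the usual condition on the Newton polygon of $P$ at every point. Put $P^*(T)=T^{\deg P}P(1/T)$.

A \emph{slope $\le h$ decomposition} is a decomposition $C^\bullet(\D_R)=C^\bullet_{\le h}\oplus C^\bullet_{>h}$ into $\wt U$-stable subcomplexes of $R$-modules such that
\begin{itemize}
\item $C^\bullet_{\le h}$ is finite over $R$ and is killed by $Q^*(\wt U)$ for some $Q$ of slope $\le h$;
\item $P^*(\wt U)$ is bijective on $C^\bullet_{>h}$ for every $P$ of slope $\le h$.
\end{itemize}
It induces a decomposition $H^*(K,\D_R)=H_{\le h}\oplus H_{>h}$ into the kernel and image of $Q^*(U)$, both of which are $\T$-stable.

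\begin{lemma}\label{poly}
Every maximal ideal $\mf{n}$ of $A$ contains a polynomial of slope $\le h$.
\end{lemma}

\begin{proof}
If $\cU\subseteq\W^{rig}$ and $\vp=p$, which is the only case needed for Theorem \ref{main}(3), take the minimal polynomial over $\Qp$ of $T\bmod\mf{n}$.

In general, let $B_0$ be the image of $R_0\langle Y\rangle$ in $A/\mf{n}$. It is a Noetherian domain, and $B_0[1/\vp]$ is a field because $A/\mf{n}$ is finite over it. By the theorem of Artin--Tate \cite[Theorem 146]{kap}, these two properties imply $\dim B_0\le1$. So $B_0/\vp$ is a finitely generated ring of dimension $0$, and is therefore finite. By completeness $B_0$ is finite over $R_0$. Hence $\mf{n}$ contains a monic polynomial in $Y$ over $R_0$, and this has slope $\le h$ as a polynomial in $T$.
\end{proof}

\begin{proposition}\label{slope}
Suppose that $C^\bullet(\D_R)$ has a slope $\le h$ decomposition. Then the natural $\T_R$-linear map
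\[
H^*(K,\D_R)\to H^*(K,\D_A)\to\ms{H}^*(\B_{\cU,h})
\]
is zero on $H_{>h}$ and restricts to an isomorphism $H_{\le h}\cong\ms{H}^*(\B_{\cU,h})$.
\end{proposition}

\begin{proof}
We use the Borel--Serre model of $\cP$. For a Tate $A$-algebra $B$, consider the natural map
\[
\iota_B:\Cone(1-T\wt U\mid C^\bullet_{\le h}\otimes_RB)\to\cP(B).
\]
First let $B=A/P$, with $P$ of slope $\le h$. Then $B$ is finite free over $R$, so $\D_B=\D_R\otimes_RB$. Since $P(T)=0$ in $B$, the operator $1-T\wt U$ divides $P^*(\wt U)$ in $B[\wt U]$, and so is bijective on $C^\bullet_{>h}\otimes_RB$. Thus $\iota_B$ is a quasi-isomorphism. Now $\iota_B=\iota_A\Lotimes_AB$, by Proposition \ref{perfect} and the flatness of $A$ and $B$ over $R$. The cone of $\iota_A$ has bounded, finitely generated cohomology, so Lemma \ref{poly} and Nakayama's lemma show that it is acyclic at every maximal ideal. Hence $\iota_A$ is a quasi-isomorphism.

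It remains to compute the source of $\iota_A$. The cohomology of $C^\bullet_{\le h}\otimes_RA$ is $H_{\le h}\otimes_RA$. This is a module of convergent power series inside $H_{\le h}[[T]]$, so $1-TU$ is injective on it. Modulo $1-TU$ we have $Q(T)\equiv T^{\deg Q}Q^*(U)=0$. Since $A/Q=R[T]/Q$, it follows that
\[
\ms{H}^*(\B_{\cU,h})=(H_{\le h}\otimes_RA)/(1-TU)=H_{\le h}[T]/(1-TU)=H_{\le h}.
\]
The last equality holds because $Q^*(0)$ is a unit, so that $U$ is invertible on $H_{\le h}$. Finally, $Q^*(U)$ kills this module and is surjective on $H_{>h}$, so $H_{>h}$ maps to zero.
\end{proof}

In this situation $A$ acts on $H_{\le h}$ through $R[T]/Q$, and $T$ acts as $U^{-1}$, which is a polynomial in $U$ over $R$. So $\T_A$ and $\T_R$ have the same image in $\End_R(H_{\le h})$. This proves Theorem \ref{main}(2).

\begin{proof}[Proof of Theorem \ref{main}(3)]
We recall Hansen's construction from \cite[\S\S2.3, 3.1, 4.1--4.3]{han}, taking $\vp=p$ and using Proposition \ref{amice}. He defines a Fredholm hypersurface $\ms{Z}'\subseteq\A^1_{\W^{rig}}$ and a class of pairs $(\cU,h)$, the slope data, for each of which $C^\bullet(\D_{\oo(\cU)})$ has a slope $\le h$ decomposition. The corresponding discs $\B_{\cU,h}$ are stable under intersection. Their union contains $\ms{Z}'$ and every classical point of $\A^1_{\W^{rig}}$. The modules $H^*(K,\D_{\oo(\cU)})_{\le h}$, with $T$ acting as $U^{-1}$, are glued by base change and slope projection to a coherent sheaf $\ms{M}^*$ supported on $\ms{Z}'$. His eigenvariety is the relative spectrum of the algebra of endomorphisms of $\ms{M}^*$ generated by $\T$.

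Proposition \ref{slope} gives a $\T$-linear isomorphism $\ms{M}^*\cong\ms{H}^*$ on each of these discs. It is induced by a natural map which kills $H_{>h}$, so it is compatible with shrinking $\cU$ and decreasing $h$. Hence the isomorphisms glue over the union of the discs. In particular $\ms{H}^*$ vanishes at every classical point outside $\ms{Z}'$. Being coherent, it vanishes on all of $\A^1_{\W^{rig}}\setminus\ms{Z}'$, as does $\ms{M}^*$. So $\ms{M}^*\cong\ms{H}^*$ on $\A^1_{\W^{rig}}$, and the two relative spectra agree.
\end{proof}

\subsection{Points}
Let $L$ and $\kappa$ be as in Theorem \ref{main}(4). We regard $L$ as a Tate $\Lambda$-algebra through $\kappa$.

\begin{lemma}\label{fitting}
For $z\in L$ there is a decomposition of $\T_L$-modules $H^*(K,\D_L)=H'\oplus H''$, with $H'$ finite-dimensional, such that $1-zU$ is nilpotent on $H'$ and bijective on $H''$.
\end{lemma}

\begin{proof}
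Fix $\rho\ge\rho_L$. The operator $\wt U$ is compact on $C^q(D_L^\rho)$, which is isomorphic to a space of null sequences. By \cite[Propositions 11 and 12]{ser}, this space is the direct sum of a finite-dimensional subspace on which $1-z\wt U$ is nilpotent and a subspace on which it is bijective. By Lemma \ref{regular}, the first summand lies in $C^q(\D_L)$, and $1-z\wt U$ is bijective on the intersection of the second with $C^q(\D_L)$. So for large $n$, the complex $C^\bullet(\D_L)$ is the direct sum of the kernel and image of $(1-z\wt U)^n$. Take cohomology. The two summands are the kernel and image of $(1-zU)^n$, so they are $\T$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Since $TU=1$ on $\ms{X}$, a point above $\kappa$ is determined by the induced homomorphism $\psi:\T\to L$, and $\psi(U)\ne0$. Conversely, let $\psi$ be any $\Zp$-algebra homomorphism with $\psi(U)\neq0$, and put $z=\psi(U)^{-1}$. Choose an affinoid $V\subseteq\A^1_\W$, with ring $A$, containing the point $(\kappa,z)$. This point gives a homomorphism $A\to L$. For $B=A$ or $L$, let $\mf{q}_B$ be the kernel of the map $\T_B\to L$ defined by $\psi$.

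Now $\psi$ comes from a point of $\ms{X}$ if and only if $\T_A\to L$ factors through $\ms{T}(V)$. As $H^*(\cP(A))$ is finitely generated, this means that $H^*(\cP(A))_{\mf{q}_A}\ne0$. Nakayama's lemma, applied to the top non-zero cohomology group of $\cP(B)_{\mf{q}_B}$, gives
\[
H^*(\cP(B))_{\mf{q}_B}\ne0\iff\cP(B)\Lotimes_{\T_B}L\ne0.
\]
The right hand side is the same for $B=A$ and $B=L$, by Proposition \ref{perfect} and the flatness of $\T$. So $\psi$ comes from a point if and only if $H^*(\cP(L))_{\mf{q}_L}\ne0$.

By \eqref{les} and Lemma \ref{fitting}, $H^*(\cP(L))$ is an extension of the kernel by the cokernel of the nilpotent operator $1-zU$ on $H'$. Its localization at $\mf{q}_L$ is therefore non-zero if and only if $H'_{\mf{q}_L}\ne0$, that is, if and only if $H'$ contains a $\psi$-eigenvector. Every $\psi$-eigenvector in $H^*(K,\D_L)$ is killed by $1-zU$ and so lies in $H'$. This completes the proof.
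\end{proof}

\begin{remark}
The following two comparisons are not used above. The hypersurface $\{F_\W=0\}$ is flat, locally quasi-finite and partially proper over $\W$, as is any Fredholm hypersurface \cite[Th\'eor\`eme B.1]{aip}. Also, $\ms{X}$ is the space constructed in \cite{jn}. Their locally analytic distributions are defined by the same growth condition in other coordinates on $\ol{N}_1$, and by \cite[\S3]{gul} the coordinates do not matter. Proposition \ref{slope} then identifies their sheaf with $\ms{H}^*$ on the discs attached to their slope data, and Theorem \ref{main}(4) shows that $\ms{H}^*$ vanishes off their hypersurface.
\end{remark}

\end{document}
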